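\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}

\begin{document}
\title{Quasiparticle damping near the solidification transition of a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotons in a one-dimensional Bose gas are damped by thermal phonons at a rate proportional to $T^3$. In Bogoliubov theory its coefficient diverges as $\Delta^{-6}$ when the roton gap $\Delta$ closes, and it stays finite for the other quasiparticles. We show that the zero-point motion of the soft rotons changes both conclusions. At a continuous transition to an incommensurate supersolid, the roton rate scales as $T^3/\Delta^2$ for any interaction strength, and we find its prefactor. At the commensurate Ising transition this law acquires a logarithmic factor. For weak interactions the $\Delta^{-6}$ law holds only at intermediate gaps, and the $T^3$ term passes through zero before the transition is reached. The rate of the other stable quasiparticles grows as $\Delta^{-8}$, starting well outside the critical region. Outside that region we also obtain the roton rate at temperatures comparable to or above the gap.
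\end{abstract}
\maketitle

\textit{Introduction.---} The roton was introduced as a minimum in the spectrum of superfluid helium \cite{Landau}, and its collisions with phonons are an ingredient of the kinetic theory of that liquid \cite{LK}. Helium freezes long before the energy $\Delta$ of the minimum reaches zero. Gases with dipolar or soft-core interactions allow one to go further, because their roton gap can be tuned \cite{Santos,Sinha,Chomaz}. In elongated geometries, mean-field theory finds a range of parameters where the gap closes at a continuous transition to a supersolid \cite{Sepulveda,Blakie,Smith}. The damping of excitations near this point governs the relaxation of a gas driven toward the transition.

In one dimension, a subsonic quasiparticle changes its momentum mainly by reflecting thermal phonons \cite{CNF}. The amplitude of this process is fixed by the exact spectrum and its dependence on density \cite{MA,SGK}. Kurkjian and Ristivojevic \cite{KR} showed that the resulting damping rate in a dipolar gas is proportional to $T^3$ for $T\ll\Delta$. Using the Bogoliubov spectrum, they found that the roton rate diverges as $\Delta^{-6}$ near solidification. In the same approximation the rate at other momenta is regular.

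The amplitude contains second derivatives with respect to density, so it is far more sensitive to fluctuations than the spectrum itself. Quantum fluctuations are known to shift the transition \cite{Buhler}. They lead to Kosterlitz-Thouless melting in a shallow lattice \cite{Tsaloukidis} and to Ising criticality when two-particle clusters form \cite{Rossotti}. To our knowledge, their effect on the damping has not been calculated.

In this paper we carry out that calculation. We find that the roton rate at a continuous transition scales as $T^3/\Delta^2$, Eqs.~(\ref{main}) and (\ref{ising}). We then turn to weak interactions, where the result of Ref.~\cite{KR} is the first term of an expansion, Eq.~(\ref{oneloop}). The two laws correspond to amplitudes of opposite signs, so the $T^3$ term vanishes in between. Away from the roton, fluctuations dominate the rate even when they barely affect the spectrum, Eq.~(\ref{Yhard}). Finally, Eq.~(\ref{hot}) lifts the restriction $T\ll\Delta$ outside the critical region.

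\textit{Rate of phonon backscattering.---} We consider a Galilean-invariant liquid of density $\rho$ and sound velocity $c$. We set $\hbar$, the Boltzmann constant, and the particle mass to unity. A prime denotes $\dd/\dd\rho$. Let a quasiparticle of energy $\epsilon_k$ and velocity $v_k=\partial_k\epsilon_k$ be stable at $T=0$, with $|v_k|<c$. As $T\to0$, its collision rate is \cite{KR}
\begin{equation}
\Gamma_k=\frac{T^3Y_k^2}{8\pi\rho^2c^2}\sum_\pm\frac{c}{c\pm v_k}\,J\!\left(\frac{c\mp v_k}{c\pm v_k}\right)+o(T^3),
\label{rate}
\end{equation}
where $J(x)=x\int_0^\infty\dd z\,z^2/[(\eee^z-1)(1-\eee^{-xz})]$. The amplitude of Refs.~\cite{MA,KR} can be arranged as
\begin{align}
Y_k={}&\frac{\rho^2}{c^2}\partial_\rho^2\epsilon_k+\frac{2\rho c'}{c}N_k
+\frac{c^2k^2-(\rho\partial_\rho\epsilon_k)^2}{c^2(c^2-v_k^2)}\,\partial_kv_k\notag\\
&+\frac{2(c^2k+v_k\rho\partial_\rho\epsilon_k)}{c^2(c^2-v_k^2)}\,\rho\partial_\rho v_k,
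\label{Y}
\end{align}
with $N_k=-(\rho\partial_\rho\epsilon_k+kv_k)/(c^2-v_k^2)$. These formulas hold at any interaction strength, provided that $\epsilon_k$ and $c$ are the exact zero-temperature quantities.

Near the roton minimum, $\epsilon_k\simeq\Delta+(k-k_0)^2/2m^*$. At $k=k_0$ we thus have $\partial_\rho\epsilon_k=\Delta'$, $\partial_\rho v_k=-k_0'/m^*$, and $\partial_\rho^2\epsilon_k=\Delta''+k_0'^2/m^*$. With $J(1)=\pi^2/3$ this gives
\begin{gather}
\Gamma_{k_0}\simeq\frac{\pi}{3}\tau^2T^3,\notag\\
\tau=\frac{\rho}{2c^3}\left(\Delta''-\frac{2c'}{c}\Delta'-R\frac{\Delta'^2}{\Delta}\right)+\frac{\alpha R}{\Delta},
\label{tau}
\end{gather}
where
\begin{equation}
R=\frac{\Delta}{m^*c^2},\qquad\alpha=\frac{\kappa^2}{2\rho c},\qquad\kappa=k_0-\rho k_0'.
\label{defs}
\end{equation}
A phonon of low frequency $\omega$ is reflected with probability $\omega^2\tau^2$. The $\Delta^{-6}$ law comes from the parenthesis in Eq.~(\ref{tau}) when $\Delta\propto|\rho-\rho_c|^{1/2}$, where $\rho_c$ is the critical density.

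\textit{Rotons at the critical point.---} We make two assumptions. First, the transition is continuous, with a critical point described by the hydrodynamics of the supersolid and its dislocations. Second, the roton remains a quadratic minimum of the spectrum all the way to the transition. We take $k_0$ incommensurate with $2\pi\rho$, so that there are no umklapp terms. The interaction need not be weak.

Let $n$ be the smooth density fluctuation, $\theta$ the superfluid phase, and $\phi$ the phase of the density wave $\cos(k_0x+\phi)$. The general quadratic Lagrangian allowed by Galilean invariance \cite{Son,YooDorsey,Buhler} can be written as
\begin{align}
\mathcal L&=\mathcal L_{\rm ph}+\frac{\chi_t}{2}(\partial_t\phi+k_0\partial_x\theta)^2-\frac{\chi_x}{2}(\partial_x\phi-k_0'n)^2,\notag\\
\mathcal L_{\rm ph}&=-n\partial_t\theta-\frac{\rho}{2}(\partial_x\theta)^2-\frac{c^2}{2\rho}n^2.
\label{hydro}
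\end{align}
Stability requires $\chi_t,\chi_x>0$ and a positive superfluid density $\rho-\chi_tk_0^2$. The coefficients are set at short distances and are smooth in $\rho$.

We include dislocations, i.e., space-time vortices of $\phi$, by the standard duality \cite{Giamarchi}. The two squares in the first line are decoupled as
\begin{equation}
\Pi(\partial_t\phi+k_0\partial_x\theta)-\frac{\Pi^2}{2\chi_t}+j(\partial_x\phi-k_0'n)+\frac{j^2}{2\chi_x}.
\end{equation}
The smooth part of $\phi$ imposes $\partial_t\Pi+\partial_xj=0$, which is solved by $\Pi=-\partial_x\vartheta/2\pi$ and $j=\partial_t\vartheta/2\pi$. Summing over vortices adds a term $y\cos\vartheta$. In the liquid this term pins $\vartheta$. A kink of $\vartheta$ by $\pm2\pi$ has the Doppler energy $\pm k_0\partial_x\theta$, and therefore the momentum $\pm k_0$. These kinks are the rotons.

After the shift $\theta\to\theta-k_0\vartheta/2\pi\rho$ we obtain
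\begin{align}
\mathcal L={}&\mathcal L_{\rm ph}+\frac{\kappa}{2\pi\rho}\,n\,\partial_t\vartheta\notag\\
&+\frac a2(\partial_t\vartheta)^2-\frac b2(\partial_x\vartheta)^2+y\cos\vartheta,
\label{dual}
\end{align}
where $a=1/4\pi^2\chi_x$ and $b=(1/\chi_t-k_0^2/\rho)/4\pi^2$ are positive. The coupling to sound is marginal, and we treat it exactly. At imaginary frequency $\nu$, the density propagator of $\mathcal L_{\rm ph}$ is $\rho q^2/(\nu^2+c^2q^2)$. Integrating out the phonons gives the inverse propagator of $\vartheta$,
\begin{equation}
Q(\nu,q)=a\nu^2+bq^2+\frac{\kappa^2}{4\pi^2\rho}\,\frac{\nu^2q^2}{\nu^2+c^2q^2}.
\end{equation}
It is positive and homogeneous of degree two. Hence $\cos\vartheta$ has the scaling dimension
\begin{equation}
D=\frac{1}{4\pi^2}\int_{-\infty}^{\infty}\frac{\dd z}{Q(z,1)},
\end{equation}
which decreases strictly with both $a$ and $b$.

We now rescale space and time by the same factor $\eee^{l}$. At order $y^2$, a pair of dislocations with space-time separation $\mathbf r$ adds to the Euclidean action a term $(\mathbf r\cdot\nabla\vartheta)^2$. Its weight is the Gaussian average $\langle\eee^{i\vartheta(\mathbf r)-i\vartheta(0)}\rangle$, which is positive and even in each component of $\mathbf r$. Such pairs increase $a$ and $b$ and leave $c$ and $\kappa$ unchanged:
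\begin{equation}
\frac{\dd y}{\dd l}=(2-D)y,\quad\frac{\dd a}{\dd l}=C_ay^2,\quad\frac{\dd b}{\dd l}=C_by^2,
\end{equation}
with $C_a,C_b>0$. For $X=D-2$ it follows that $\dd X/\dd l=-Cy^2$, where $C=-C_a\partial_aD-C_b\partial_bD>0$. The flow therefore has the Kosterlitz form \cite{Kosterlitz} for every $\kappa$. The terms omitted from Eq.~(\ref{dual}), such as $n\cos\vartheta$ and $n(\partial_x\vartheta)^2$, have dimension at least three at the fixed point $D=2$ and are irrelevant. So is the $1/|x|^3$ tail of a dipolar interaction.

Near the fixed point, $\mathcal E=Cy^2-X^2$ is conserved. It is smooth in $\rho$, positive in the liquid, and generically linear in $\rho-\rho_c$. Integrating $\dd X/\dd l=-X^2-\mathcal E$, we reach strong coupling at $l=\ell\simeq\pi/\sqrt{\mathcal E}$. Thus $\Delta\propto\eee^{-\ell}$, with $\ell'=O(\ell^3)$ and $\ell''=O(\ell^5)$, and
\begin{equation}
\Delta'=O(\Delta\ell^3),\qquad\Delta''=O(\Delta\ell^6).
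\label{derivs}
\end{equation}
Irrelevant terms give $c$ and $k_0$ singular parts that vanish as positive powers of $\Delta$. By Eq.~(\ref{derivs}) their derivatives vanish too, so $c$, $c'$, and $\kappa$ have finite limits.

As $\mathcal E\to0$, all trajectories leave the fixed point along the same separatrix. The low-energy theory then has $\Delta$ as its only scale, and the kink dispersion is
\begin{equation}
\epsilon_k=\Delta\,F\big(c(k-k_0)/\Delta\big).
\label{scaling}
\end{equation}
The function $F$ is even, since Eq.~(\ref{dual}) is invariant under reflection and under a sign change of all fields. By the second assumption, $R$ tends to the positive constant $R_c=F''(0)$. For $\alpha\to0$ this needs no assumption: the kink is relativistic, $F(z)=\sqrt{1+R_cz^2}$ with $R_c=b/ac^2$.

By Eq.~(\ref{derivs}), the parenthesis in Eq.~(\ref{tau}) is $O(\Delta\ell^6)$. The terms responsible for the $\Delta^{-6}$ law thus \emph{vanish} at the transition, and only the last term survives. In the generic case $\kappa\neq0$ we find
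\begin{equation}
\Gamma_{k_0}\simeq\frac{\pi}{3}\,\alpha^2R_c^2\,\frac{T^3}{\Delta^2}
\simeq\frac{\pi}{12}\,\frac{(k_0-\rho k_0')^4}{\rho^2c^6m^{*2}}\,T^3,
\label{main}
\end{equation}
where $T\to0$ is taken before $\Delta\to0$. This is the central result of the paper. Inserting Eq.~(\ref{scaling}) in Eq.~(\ref{Y}) extends it to subsonic rotons away from the minimum. The terms of order $1/\Delta$ arise when $\partial_\rho$ acts on $k_0$, and they combine into
\begin{equation}
Y_k=\frac{\kappa^2\,\partial_kv_k}{c^2-v_k^2}+O(\ell^3).
\end{equation}

Equation (\ref{main}) can be checked without using Eq.~(\ref{Y}). According to Eq.~(\ref{dual}), a slow kink has the Hamiltonian $(p+\kappa n/\rho)^2/2m^*$, so the density acts on it as a vector potential. At $p=0$, the term quadratic in $n$ backscatters a phonon with the matrix element $\kappa^2|q|/2\rho cm^*$. Dividing by $c$ gives the reflection amplitude $\omega\alpha R/\Delta$, as required. This is the acoustic analog of Thomson scattering, and the rate diverges because the roton becomes light.

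\textit{Commensurate case.---} When two-particle clusters form, the soft mode is pinned at $k_0=\pi\rho$. Then $\kappa=0$ and the transition is of Ising type \cite{Rossotti}. The critical excitation is a Majorana fermion with velocity $u$ and a mass term $M(\rho)$ linear in $\rho-\rho_c$. Its coupling to sound was studied by Sitte \textit{et al.}~\cite{Sitte}. In terms of $\beta=u/c$ and $h=\rho M'^2/2\pi c^2u$, their one-loop equations read
\begin{gather}
\frac{\dd\ln c}{\dd l}=-\frac h2,\qquad\frac{\dd\ln h}{\dd l}=-h\,\frac{1-\beta}{1+\beta},\notag\\
\frac{\dd\ln\beta}{\dd l}=\frac h2\left(\frac{1-\beta}{1+\beta}\right)^2.
\end{gather}
They conserve $I=h\beta^2/(1-\beta)^4$. For $\beta>1$ the flow runs to strong coupling \cite{Sitte,Alberton}, and we do not consider that case. For $\beta<1$ and small $h$, one has $\beta\to1$ and $h\simeq I^{1/5}(8/5l)^{4/5}$.

The flow stops at $l\simeq\ln(1/\Delta)$, where $\Delta=|M'(l)(\rho-\rho_c)|$ and $R=\beta^2$. Every logarithmic derivative with respect to $l$ is of order $h$. Therefore $\Delta'^2=M'^2[1+O(h)]$, while $\Delta''$ and $c'\Delta'/c$ are of order $h\Delta'^2/\Delta$. Equation (\ref{tau}) gives $\tau\simeq-\pi h\beta^3/\Delta$, and
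\begin{equation}
\Gamma_{k_0}\simeq\frac{\pi^3}{3}h^2\beta^6\frac{T^3}{\Delta^2}\;\propto\;\frac{T^3}{\Delta^2\ln^{8/5}(1/\Delta)}.
\label{ising}
\end{equation}
The power of $\Delta$ is the same as in Eq.~(\ref{main}).

\textit{Weakly interacting gas.---} We return to incommensurate $k_0$ and consider a pair potential with Fourier transform $g_k$. Writing the total density as $\varrho=\rho-\partial_x\xi$, so that the current is $\partial_t\xi$, we have
\begin{equation}
\mathcal L=\frac{(\partial_t\xi)^2}{2\varrho}-\frac{(\partial_x\varrho)^2}{8\varrho}-\frac12\varrho\,(g*\varrho).
\label{micro}
\end{equation}
The quadratic part gives the Bogoliubov spectrum $\epsilon_k^2=k^4/4+\rho g_kk^2$, with sound velocity $c_0$. Near the roton we write it as $\Delta_0^2+u^2(k-k_0)^2$, and we define $E=k_0^2/2$. The small parameter is $1/K$, where $K=\pi\rho/c_0$. We regard $E$, $c_0^2$, and $u^2$ as comparable.

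With $\delta=\varrho/\rho-1$, the anharmonic part of the static energy is $\rho(-\delta+\delta^2)(\partial_x\delta)^2/8$. For $\delta=n/\rho+2A\cos k_0x+2A_2\cos2k_0x$, its average to the required order is
\begin{equation}
\frac{\rho k_0^2}{4}\left(-\frac n\rho A^2-3A^2A_2+A^4\right).
\end{equation}
The second harmonic costs the energy $\rho\epsilon_{2k_0}^2A_2^2/4k_0^2$. We eliminate $A_2$ and replace $A$ by the slow complex field $k_0\psi/\sqrt\rho$. The soft modes are then described by
\begin{align}
\mathcal L={}&\mathcal L_{\rm ph}+|\partial_t\psi|^2-u^2|\partial_x\psi|^2\notag\\
&-(\Delta_0^2+sn)|\psi|^2-\frac\lambda2|\psi|^4,
\label{soft}
\end{align}
where $\mathcal L_{\rm ph}$ contains $c_0$, and
\begin{equation}
s=(\Delta_0^2)'=-\frac{E^2}{\rho},\qquad\lambda=\frac{4E^3}{\rho}\left(1-\frac{9E^2}{\epsilon_{2k_0}^2}\right).
\end{equation}
The omitted terms are smaller by powers of $\Delta/E$ or $1/K$. Phonon exchange turns $\lambda$ into the retarded interaction
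\begin{equation}
V(\nu,q)=\lambda-w\,\frac{c_0^2q^2}{\nu^2+c_0^2q^2},\qquad w=\frac{\rho s^2}{c_0^2}.
\label{V}
\end{equation}
At fixed $\lambda/w$, the loop expansion is in powers of
\begin{equation}
\eta=\frac{\Delta_G^2}{\Delta^2},\qquad\Delta_G^2=\frac{w}{4\pi u}\sim\frac{E^2}{K}.
\end{equation}
The Ginzburg scale $\Delta_G$ bounds the critical region.

At one loop, the singular dependence on density enters through
\begin{equation}
P=\langle|\psi|^2\rangle=\int\frac{\dd p}{4\pi\sqrt{\Delta^2+u^2p^2}}=-\frac{\ln\Delta^2}{4\pi u}+\mathrm{const}.
\label{P}
\end{equation}
By the Hellmann-Feynman theorem the chemical potential $\mu$ is shifted by $sP$. Since $c^2=\rho\mu'$,
\begin{equation}
c^2=c_0^2+\rho sP'=c_0^2(1-\eta).
\label{sound}
\end{equation}
The Hartree shift of $\Delta^2$ is $\lambda P$. It has no phonon part because the mean density is fixed. The logarithmic part of the Fock shift is $P$ times the angular average of $V$ in the plane $(\nu,uq)$, which equals $\lambda-w/(1+\sqrt R)$. The rest of the on-shell Fock integral converges, and by dimensional analysis it is independent of $\Delta$. Hence
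\begin{equation}
\Delta^2=\Delta_0^2+\sigma wP+\mathrm{const},\qquad\sigma=\frac{2\lambda}{w}-\frac{1}{1+\sqrt R}.
\end{equation}
Differentiating, we find
\begin{gather}
\Delta'^2=\frac{s^2}{4\Delta^2}(1-2\sigma\eta),\qquad\frac{2c'}{c}\Delta'=\frac{s^2\eta}{2\Delta^3},\notag\\
\Delta''=-\frac{s^2}{4\Delta^3}(1-4\sigma\eta).
\end{gather}
For $\Delta_G\ll\Delta\ll E$, Eq.~(\ref{tau}) becomes
\begin{equation}
\tau=-\frac{E^4}{8\rho c^3\Delta^3}\Big\{1+R-2\big[(2+R)\sigma-1\big]\eta+O(\eta^2)\Big\},
\label{oneloop}
\end{equation}
where $\Delta$, $c$, and $R$ are the renormalized quantities. Setting $\eta=0$ reproduces the $\Delta^{-6}$ law of Ref.~\cite{KR}, including its prefactor. That law therefore requires $\Delta\gg\Delta_G$.

The amplitude (\ref{oneloop}) is negative, whereas the critical amplitude $\alpha R_c/\Delta$ is positive. Under our two assumptions $\tau$ is continuous in $\rho$ throughout the liquid. \emph{There is thus a density at which $\tau=0$ and the $T^3$ term of the roton damping vanishes.} This conclusion does not require solving the strongly coupled region $\Delta\sim\Delta_G$.

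We can also follow the rate below $\Delta_G$. At fixed $\lambda/w$ and $u/c_0$, dimensional analysis of Eq.~(\ref{soft}) shows that $\Delta/\Delta_G$ depends only on $s(\rho-\rho_c)/\Delta_G^2$. Hence $\ell\simeq\ln(\Delta_G/\Delta)\simeq B\Delta_G/|s(\rho-\rho_c)|^{1/2}$, where $B$ is independent of $K$. For large $\ell$ we have $\Delta''\simeq\Delta'^2/\Delta\simeq\ell'^2\Delta$, and so
\begin{equation}
\tau\simeq(1-R_c)\frac{\rho s^2\,\Delta\,\ell^6}{8c^3B^4\Delta_G^4}+\frac{\alpha R_c}{\Delta}.
\label{inner}
\end{equation}
Fluctuations shift $k_0$ by a relative amount of order $1/K$ over a relative density interval of the same order. Therefore $\kappa$ remains of order $k_0$, and $\alpha\sim1/K$. For $R_c\ne1$, the two terms of Eq.~(\ref{inner}) are comparable at $\Delta_*\sim E/(K\ln^3K)$. At large $K$ we obtain three regimes,
\begin{equation}
\frac{\Gamma_{k_0}}{T^3}\sim
\begin{cases}
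\Delta_G^4/\Delta^6,&\Delta_G\ll\Delta\ll E,\\
\Delta^2\ell^{12}/\Delta_G^4,&\Delta_*\ll\Delta\ll\Delta_G,\\
1/(K\Delta)^2,&\Delta\ll\Delta_*.
\end{cases}
\label{regimes}
\end{equation}
The rate rises, falls, and rises again as the gap closes. A zero of $\tau$ lies at $\Delta\sim\Delta_*$ if $R_c>1$, and at $\Delta\sim\Delta_G$ if $R_c<1$.

\textit{Case of the other quasiparticles.---} We now fix $k$ away from $0$ and $\pm k_0$, with $\epsilon_k\neq\epsilon_{k\pm k_0}$. We exclude quasiparticles that can emit soft rotons, since they decay already at $T=0$. For $u>c_0$, for example, a finite stretch of a concave phonon branch stays stable, because rotons need more energy than phonons to carry away a small total momentum.

The one-loop self-energy of the mode $k$ is singular in $\Delta$ only when an internal line is a soft roton. The other propagator is then off shell and can be expanded in the frequency and relative momentum of the roton. The leading term is proportional to $P$, and the next singular term is of order $\Delta^2\ln\Delta$. The leading term is therefore the level shift in a static density wave $\bar\varrho=\rho(1+2A\cos k_0x)$, with $A^2$ replaced by $2EP/\rho$.

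Expanding Eq.~(\ref{micro}) in $\tilde\varrho=\varrho-\bar\varrho=-\partial_x\tilde\xi$ gives the quadratic Lagrangian
\begin{equation}
\frac{(\partial_t\tilde\xi)^2}{2\bar\varrho}-\frac{\bar\varrho}{8}\left(\partial_x\frac{\tilde\varrho}{\bar\varrho}\right)^2-\frac12\tilde\varrho\,(g*\tilde\varrho).
\end{equation}
At frequency $\omega$ it has the form $\sum_{k,p}\tilde\varrho_k^*\mathcal M_{kp}\tilde\varrho_p/2\rho$, with
\begin{align}
\mathcal M_{kk}&=\frac{\omega^2-\epsilon_k^2}{k^2}+A^2\left(\frac{2\omega^2}{k^2}-\frac{k^2+k_0^2}{2}\right),\notag\\
\mathcal M_{kp}&=A\left(\frac{k_0^2+kp}{4}-\frac{\omega^2}{kp}\right),\qquad p=k\pm k_0.
\end{align}
To order $A^2$, the secular equation is $\mathcal M_{kk}=\sum_{p=k\pm k_0}\mathcal M_{kp}^2/\mathcal M_{pp}$. Its solution is $\omega^2=\epsilon_k^2+A^2S_k$, where
\begin{align}
S_k={}&\frac{k^2(k^2+k_0^2)}{2}-2\epsilon_k^2\notag\\
&+\sum_{p=k\pm k_0}\frac{[\epsilon_k^2-kp(k_0^2+kp)/4]^2}{\epsilon_k^2-\epsilon_p^2}.
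\label{S}
\end{align}
The singular part of the quasiparticle energy is thus $ES_kP/\rho\epsilon_k$. As a check, take $\Delta=0$ and $k\to k_0$. Then $2ES_k/\rho\to2\lambda-w/(1-R)$, which is the sum of the Hartree term $\lambda$ and the interaction (\ref{V}) on the roton mass shell.

The first two terms of Eq.~(\ref{Y}) contain $P''=s^2/4\pi u\Delta^4$, the second one through Eq.~(\ref{sound}). All other singular contributions involve at most $P'$ and are smaller by $\Delta^2/E^2$. For $\Delta_G\ll\Delta\ll E$ we obtain
\begin{equation}
Y_k\simeq Y_k^{(0)}+\frac{E^2\Delta_G^2}{\Delta^4}\left(\frac{S_k}{E\epsilon_k}-N_k\right).
\label{Yhard}
\end{equation}
Here $Y_k^{(0)}$ is the Bogoliubov amplitude used in Ref.~\cite{KR}, and the parenthesis is evaluated with the Bogoliubov spectrum. Both are generically of order unity. Equation (\ref{rate}) then gives
\begin{equation}
\Gamma_k\propto\frac{T^3}{\Delta^8}\quad\text{for}\quad K^{-1/2}\ll\frac\Delta E\ll K^{-1/4}.
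\label{eight}
\end{equation}
In this window the one-loop term exceeds the Bogoliubov amplitude, but higher loops are still small, because $\eta\ll1$. At its lower end the rate is enhanced by a factor of order $K^2$.

\textit{Higher temperatures.---} Outside the critical region, Eq.~(\ref{soft}) also describes $T\gtrsim\Delta$. We take $T\ll E$ and $R\neq1$. For $R>1$, a roton at $k_0$ can absorb a phonon. For $R<1$, it can annihilate with a thermal roton near $-k_0$ and produce a phonon. In both cases the conservation laws fix the phonon energy and the energy of the second roton:
\begin{equation}
\omega_*=\frac{2\Delta}{|R-1|},\qquad\epsilon_*=\frac{(R+1)\Delta}{|R-1|}.
\end{equation}
The squared matrix element of $sn|\psi|^2$ is $w\omega_*/8\Delta\epsilon_*$. The relative velocity of the phonon and the second roton is $c\Delta/\epsilon_*$, and the phonon can move in either direction. The golden rule, with the inverse process subtracted, gives
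\begin{equation}
\Gamma^{(1)}_{k_0}=\frac{2\pi\sqrt R\,\Delta_G^2}{|R-1|\,\Delta}\,\big|f_B(\omega_*)-f_B(\epsilon_*)\big|,
\label{hot}
\end{equation}
where $f_B$ is the Bose function. This rate is of first order in $\eta$, while the $T^3$ rate is of second order. It therefore takes over already at $T\simeq\min(\omega_*,\epsilon_*)/\ln(1/\eta)$. For $T\gg\Delta$ it becomes
\begin{equation}
\Gamma^{(1)}_{k_0}\simeq\pi\sqrt R\,\frac{|R-1|}{R+1}\,\frac{\Delta_G^2}{\Delta^2}\,T,
\end{equation}
which holds as long as the thermal expansion parameter $\eta T/\Delta$ is small.

\textit{Specific interaction potentials.---} Eliminating a static $n$ from Eq.~(\ref{soft}) leaves the quartic coupling $\lambda-w$. A continuous mean-field transition thus requires
\begin{equation}
\frac{9E^2}{\epsilon_{2k_0}^2}+\frac{E}{4c_0^2}<1.
\label{criterion}
\end{equation}
For the soft-core potential $g_k=g_0\sin(kr_0)/kr_0$, the gap closes at $z=k_0r_0\approx4.08$, where $\tan z=z/3$. There $E/c_0^2=-2\sin z/z\approx0.395$ and $\epsilon_{2k_0}^2=4E^2(4-\cos z)$. The left side of Eq.~(\ref{criterion}) is $0.59$, consistent with the continuous transition of Ref.~\cite{Sepulveda}. One also has $u^2=E(6+z^2)/4\approx2.2c_0^2$, so the phonons are stable and Eq.~(\ref{Yhard}) applies to them, with $\Delta_G\approx0.16E/\sqrt K$.

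A dipolar gas in a tube has a continuous mean-field transition at intermediate densities \cite{Blakie,Smith}. The derivation of Eq.~(\ref{main}) covers this geometry, since it does not use a pair potential. The same is true of Eq.~(\ref{regimes}), with $s$ and $\lambda$ taken from the appropriate energy functional.

The parameters chosen for the figures of Ref.~\cite{KR} belong to a different case. In units of the trap frequency, the gap closes at $E\approx0.35$, where $\epsilon_{2k_0}\approx0.8<3E$. Equation (\ref{criterion}) is violated, so the softening marks the limit of metastability of the liquid. Equation (\ref{main}) does not apply there. Equations (\ref{oneloop}), (\ref{Yhard}), and (\ref{hot}) do not rely on a continuous transition and describe that metastable liquid for $\Delta\gg\Delta_G$.

\textit{Discussion.---} We have determined how the low-temperature damping behaves when the roton gap closes. The $\Delta^{-6}$ growth ends at the Ginzburg scale. At a continuous incommensurate transition the amplitude then changes sign, and the rate finally diverges as $\Delta^{-2}$. We have not obtained the crossover function at $\Delta\sim\Delta_G$, the microscopic values of $B$, $R_c$, and $\alpha$, or the damping at $T\gtrsim\Delta$ inside the critical region. The second form of Eq.~(\ref{main}) needs only the sound velocity and the position and curvature of the roton minimum as functions of density.

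The quantity $\Gamma_k$ counts the collisions that change the quasiparticle momentum. In one dimension a spectral line has an additional thermal width from processes without momentum transfer \cite{Imambekov,Gotta}. Tests of our results should therefore rely on the relaxation of the momentum distribution or on the reflection of sound, rather than on a linewidth alone.

In present dysprosium experiments $K$ is large and the critical region is too narrow to resolve \cite{Buhler}. The enhancement (\ref{eight}) is less demanding, because it starts at $\Delta/E\sim K^{-1/4}$. The critical laws should be sought at smaller $K$, for instance in soft-core gases, whose phases are accessible to quantum Monte Carlo methods \cite{Rossotti,Yu}.

\begin{thebibliography}{99}
\bibitem{Landau} L. D. Landau, J. Phys. USSR \textbf{11}, 91 (1947).
\bibitem{LK} L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. \textbf{19}, 637 (1949).
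\bibitem{Santos} L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. \textbf{90}, 250403 (2003).
\bibitem{Sinha} S. Sinha and L. Santos, Phys. Rev. Lett. \textbf{99}, 140406 (2007).
\bibitem{Chomaz} L. Chomaz \textit{et al.}, Nat. Phys. \textbf{14}, 442 (2018).
\bibitem{Sepulveda} N. Sep\'ulveda, C. Josserand, and S. Rica, Phys. Rev. B \textbf{77}, 054513 (2008).
\bibitem{Blakie} P. B. Blakie, D. Baillie, L. Chomaz, and F. Ferlaino, Phys. Rev. Research \textbf{2}, 043318 (2020).
\bibitem{Smith} J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. A \textbf{107}, 033301 (2023).
\bibitem{CNF} A. H. Castro Neto and M. P. A. Fisher, Phys. Rev. B \textbf{53}, 9713 (1996).
\bibitem{MA} K. A. Matveev and A. V. Andreev, Phys. Rev. B \textbf{86}, 045136 (2012).
\bibitem{SGK} M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. (N.Y.) \textbf{327}, 639 (2012).
\bibitem{KR} H. Kurkjian and Z. Ristivojevic, \textit{Damping of elementary excitations in one-dimensional dipolar Bose gases}, arXiv:2003.05919.
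\bibitem{Buhler} C. B\"uhler, T. Ilg, and H. P. B\"uchler, \textit{Quantum fluctuations in one-dimensional supersolids}, arXiv:2211.17251.
\bibitem{Tsaloukidis} L. Tsaloukidis, M. Grossklags, L. Salasnich, and A. Mendoza-Coto, \textit{Virtual defect mediated quantum melting in supersolids}, arXiv:2610.34299.
\bibitem{Rossotti} S. Rossotti, M. Teruzzi, D. Pini, D. E. Galli, and G. Bertaina, Phys. Rev. Lett. \textbf{119}, 215301 (2017).
\bibitem{Son} D. T. Son, Phys. Rev. Lett. \textbf{94}, 175301 (2005).
\bibitem{YooDorsey} C.-D. Yoo and A. T. Dorsey, Phys. Rev. B \textbf{81}, 134518 (2010).
\bibitem{Giamarchi} T. Giamarchi, \textit{Quantum Physics in One Dimension} (Oxford University Press, Oxford, 2004).
\bibitem{Kosterlitz} J. M. Kosterlitz, J. Phys. C \textbf{7}, 1046 (1974).
\bibitem{Sitte} M. Sitte, A. Rosch, J. S. Meyer, K. A. Matveev, and M. Garst, Phys. Rev. Lett. \textbf{102}, 176404 (2009), Eqs.~(7)--(10), (15), and (16).
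\bibitem{Alberton} O. Alberton, J. Ruhman, E. Berg, and E. Altman, Phys. Rev. B \textbf{95}, 075132 (2017).
\bibitem{Imambekov} A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. \textbf{84}, 1253 (2012).
\bibitem{Gotta} L. Gotta and T. Giamarchi, \textit{Finite-temperature effects on the single-particle Green's function of a mobile impurity in a Luttinger liquid}, arXiv:2611.24730.
\bibitem{Yu} S. Yu and L. Sanchez-Palencia, \textit{Phase diagram of one-dimensional bosons with Rydberg-dressed soft-core interactions}, arXiv:2607.13623.
\end{thebibliography}

\noindent\textit{Note on Eq.~(\ref{hot}).---} The three-quasiparticle (Landau) processes behind this rate were studied for two-dimensional dipolar gases by S. S. Natu and R. M. Wilson, Phys. Rev. A \textbf{88}, 063638 (2013).

\end{document}
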